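# Tukey depth as a viscosity solution: the log-concave conjecture and the sharp concavity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molina-Fructuoso and Murray derived a nonlocal eikonal equation for the Tukey depth. They proved that the depth is its viscosity solution for uniform measures on planar convex domains, and conjectured the same for all log-concave measures in all dimensions. We prove this conjecture, and extend it to every density $\rho$ on $\mathbb R^n$ for which $\rho^{-1/(n+1)}$ is convex. No symmetry, smoothness or bounded support is needed. The hypothesis is optimal: a positive continuous density satisfies it if and only if the conclusion holds for all its restrictions to convex bodies. The main tool is a Busemann-type inequality for non-symmetric measures. It also shows that the depth is the distance to the boundary in an explicit Finsler metric.

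## 1. Introduction

### 1.1 Setting

Let $n\ge2$ and let $\mu$ be a probability measure on $\mathbb R^n$ with Borel density $\rho$. Let $\Omega$ be the interior of the convex hull of its support. For $\nu\in S^{n-1}$ and $p\neq0$, put
$$
Z(x,\nu)=\mu\{y:(y-x)\cdot\nu\le0\},\qquad T(x)=\min_{\nu\in S^{n-1}} Z(x,\nu),\qquad R(x,p)=\int_{p^\perp}\rho(x+y)\,dy .
$$
Integrals over subspaces are taken with respect to their Lebesgue measure. The function $T$ is the *Tukey depth*, or halfspace depth. The equation introduced in [MM] is
$$
|\nabla u(x)|=R(x,\nabla u(x)),\qquad x\in\Omega. \tag{E}
$$

We call $\mu$ *regular* if $R$ is finite, positive and continuous on $\Omega\times S^{n-1}$. Write $D^+$ and $D^-$ for the super- and subdifferential. For regular $\mu$, both semicontinuous envelopes of $|p|-R(x,p)$ are negative at $p=0$. The definitions of [MM] therefore read as follows for continuous $u$:

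* $u$ is a *subsolution* if $|p|\le R(x,p)$ for all $x$ and all nonzero $p\in D^+u(x)$.
* $u$ is a *supersolution* if, for all $x$, every $p\in D^-u(x)$ is nonzero and satisfies $|p|\ge R(x,p)$.

A *viscosity solution* is both. The boundary condition is $u\in C_0(\Omega)$, meaning that $u$ is continuous and $\{|u|\ge\varepsilon\}$ is a compact subset of $\Omega$ for each $\varepsilon>0$. For bounded $\Omega$ this is the zero Dirichlet condition.

We call $\mu$ *exact* if it is regular and $T$ is a viscosity solution of (E).

Let $s<0$. By Borell's characterization [Bor], $\mu$ is *$s$-concave* if and only if it has a density equal to $W^{-(n-1/s)}$ on $\Omega$ and to $0$ elsewhere, where $W:\Omega\to(0,\infty)$ is convex. We always use this version of the density. Thus
$$
\mu\text{ is $(-1)$-concave}\iff \rho^{-1/(n+1)}\text{ is finite and convex on }\Omega .
$$
This class contains all log-concave measures with a density, including uniform measures on convex bodies. It also contains the elliptical Cauchy laws and the Student laws with at least one degree of freedom.

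### 1.2 Previous results

Molina-Fructuoso and Murray [MM] proved the following.

1. For regular measures with continuous, compactly supported density, (E) has a unique viscosity solution $u$ with zero boundary values, and $u\le T$ (Theorem 3.6 and Corollary 4.4).
2. Equality can fail (Example 4.6).
3. Equality holds for uniform measures on convex domains in $\mathbb R^2$ (Theorem 4.7).

In Remark 4.12 they conjectured equality for every log-concave measure in every dimension. Calder and Lee [CL] later developed monotone numerical schemes for (E). I know of no later work that extends result 3.

Two results from convex geometry are relevant, although neither was stated in terms of (E).

* For *centrally symmetric* $(-1)$-concave measures, every supporting hyperplane of $\{T\ge\delta\}$ cuts off mass exactly $\delta$. See Meyer and Reisner [MR1] for convex bodies and Bobkov [Bob] in general. Together with Proposition 5.1 below, this gives the symmetric case of Theorem A. The property fails without symmetry, already for triangles.
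* Meyer and Reisner [MR2] associated a *convex intersection body* with an arbitrary convex body. This is the precursor of Theorem C below.

### 1.3 New results

**Theorem A.** *Every $(-1)$-concave probability measure on $\mathbb R^n$ is regular, and its Tukey depth is the unique viscosity solution of (E) in $C_0(\Omega)$. In particular, the conjecture of [MM] holds.*

The next theorem shows that the hypothesis is sharp.

**Theorem B.** *(a) Let $\rho$ be a positive continuous function on an open convex set $U\subset\mathbb R^n$. For a convex body $K\subset U$, let $\mu_K$ be the probability measure with density proportional to $\rho\,\mathbf 1_{\operatorname{int}K}$. Then $\mu_K$ is exact for every such $K$ if and only if $\rho^{-1/(n+1)}$ is convex on $U$.*

*(b) For every $n\ge2$ and every $s<-1$, there is a regular $s$-concave probability measure on $\mathbb R^n$, with Lipschitz and compactly supported density, that is not exact.*

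For $x\in\Omega$, $p\ne0$ and $\ell\in\mathbb R^n$, define
$$
\Phi(x,p,\ell)=\int_{p^\perp}\rho(x+y)\,(1+\ell\cdot y)_+\,dy,\qquad
N_x(p)=\frac{|p|}{\inf_{\ell}\Phi(x,p,\ell)},\qquad N_x(0)=0 .
$$

**Theorem C.** *Let $\mu$ be $(-1)$-concave. Then $N_x$ is a norm for every $x\in\Omega$, and $N_x(p)$ is continuous in $(x,p)$. For $p\neq0$,*
$$
N_x(p)\ge \frac{|p|}{R(x,p)},\qquad\text{with equality if }\ \int_{p^\perp}y\,\rho(x+y)\,dy=0. \tag{1}
$$

For uniform measures on convex bodies, a norm with property (1) is already provided by the convex intersection body of [MR2]. Theorem C is a counterpart for measures, with a different minimization. The affine weight $(1+\ell\cdot y)_+$ is what allows us to reach the endpoint $s=-1$.

Let $F_x$ be the norm dual to $N_x$. Let $d(x,y)$ be the infimum of $\int F_{\gamma(t)}(\dot\gamma(t))\,dt$ over Lipschitz paths $\gamma$ in $\Omega$ from $x$ to $y$.

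**Theorem D.** *Let $\mu$ be $(-1)$-concave. For $x\in\Omega$ and $0<\delta\le T(x)$,*
$$
d(x,\{T=\delta\})=T(x)-\delta .
$$
*Consequently, $T$ is the distance to the boundary:*
$$
T(x)=\sup\{d(x,\Omega\setminus Q):Q\subset\Omega\text{ compact}\}.
$$

We also give a necessary and sufficient condition for exactness of any regular measure (Proposition 5.1), and an error bound under contamination (Corollary 4.1).

### 1.4 The external input

We use the following form of Busemann's theorem [Bu], which goes back to Ball [Ba] and Bobkov [Bob]. It is [CFPP, Proposition 3.2] with $k=n-2$ and $p=1$.

**Half-section inequality.** *Let $g:\mathbb R^n\to[0,\infty)$ be such that $\{g>0\}$ is convex and $g^{-1/n}$ is convex on it. Let $E$ be a subspace of dimension $n-2$, and for $v\in E^\perp\setminus\{0\}$ put*
$$
A_g(v)=\int_0^\infty\!\!\int_E g(rv+z)\,dz\,dr .
$$
*Assume these integrals are positive and finite. Then, for linearly independent $v,w\in E^\perp$,*
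$$
A_g(v+w)^{-1}\le A_g(v)^{-1}+A_g(w)^{-1}. \tag{2}
$$

For $n=2$, integration over $E=\{0\}$ means evaluation at $0$.

## 2. Preliminaries

The arguments in this section are standard. We include them because our densities may have unbounded support or jump at $\partial\Omega$.

Call $\mu$ *tame* if $\rho$ is positive and continuous on $\Omega$, vanishes elsewhere, and satisfies $\rho(y)\le C(1+|y|)^{-n-1}$ for some $C$.

**Lemma 2.1.**

*(a) Every $(-1)$-concave probability measure is tame.*

*(b) If $\mu$ is tame, then $\Phi$ is finite, positive and continuous on $\Omega\times S^{n-1}\times\mathbb R^n$. In particular, $\mu$ is regular.*

*(c) If $\mu$ is tame, $x\in\Omega$, and $\nu$ minimizes $Z(x,\cdot)$, then $\int_{\nu^\perp}y\,\rho(x+y)\,dy=0$.*

Part (c) is Dupin's classical barycenter condition; see [NSW].

*Proof.* (a) Write $\rho=W^{-n-1}$ on $\Omega$. The function $W$ is convex, hence continuous. Fix $x_0\in\Omega$, and put $t_0=W(x_0)+1$ and $V=\{W<t_0\}$. The open convex set $V$ has volume $|V|\le t_0^{n+1}$, so it lies in some open ball $B(x_0,r)$. By convexity, $W(y)\ge |y-x_0|/r$ for $y\in\Omega$ outside this ball.

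It remains to show that $\inf W>0$. Suppose $W(z)=\varepsilon t_0$ with $\varepsilon<1$. Then $W\le2\varepsilon t_0$ on $(1-\varepsilon)z+\varepsilon V$, so
$$
1\ge\varepsilon^n|V|(2\varepsilon t_0)^{-n-1}.
$$
This bounds $\varepsilon$ from below.

(b) Positivity is clear. Let $(x_k,\nu_k,\ell_k)\to(x,\nu,\ell)$ with $x\in\Omega$, and choose rotations $O_k\to I$ with $O_k\nu=\nu_k$. Then
$$
\Phi(x_k,\nu_k,\ell_k)=\int_{\nu^\perp}\rho(x_k+O_ky)\,(1+\ell_k\cdot O_ky)_+\,dy .
$$
The integrands are bounded by $C'(1+|y|)^{-n}$, which is integrable on $\nu^\perp$. They converge to $\rho(x+y)(1+\ell\cdot y)_+$ whenever $x+y\notin\partial\Omega$. The hyperplane $x+\nu^\perp$ meets the open convex set $\Omega$. Its intersection with $\partial\Omega$ is therefore the relative boundary of a convex set, and is null. Dominated convergence applies.

(c) We may assume $x=0$ and $\nu=e_n$. For $\xi\in\mathbb R^{n-1}$ and $\tau>0$, minimality gives
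$$
0\le\frac{\mu\{(z,t):t\le\tau\,\xi\cdot z\}-\mu\{(z,t):t\le0\}}{\tau}
=\int_{\mathbb R^{n-1}}\int_0^1(\xi\cdot z)\,\rho(z,r\tau\,\xi\cdot z)\,dr\,dz .
$$
As in (b), the right side tends to $\xi\cdot\int z\rho(z,0)\,dz$ as $\tau\downarrow0$. Since $\xi$ is arbitrary, this integral vanishes. ∎

For regular $\mu$ and $x\in\Omega$, define the nonempty compact set
$$
Y(x)=\{R(x,\nu)\,\nu:\ \nu\text{ minimizes }Z(x,\cdot)\}.
$$
The next two lemmas are versions of Theorems 4.3 and 3.7 of [MM].

**Lemma 2.2.** *Let $\mu$ be regular. Then $T$ vanishes outside $\Omega$. On $\Omega$ it is positive and locally Lipschitz, and it belongs to $C_0(\Omega)$. For $x\in\Omega$, its one-sided directional derivatives and semidifferentials satisfy*
$$
T'(x;v)=\min_{q\in Y(x)}q\cdot v,\qquad D^+T(x)=\operatorname{conv}Y(x),\qquad D^-T(x)\subset Y(x).
$$
*In particular, $T$ is a supersolution.*

*Proof.* Hyperplanes are $\mu$-null, so $Z$ and $T$ are continuous. By separation, $T=0$ outside $\Omega$. Also $T(x)\le\mu\{y:|y|\ge|x|\}$, which tends to $0$ at infinity. Hence $T\in C_0(\Omega)$.

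By Fubini's theorem,
$$
Z(y,\nu)=Z(x,\nu)+\int_0^{\nu\cdot(y-x)}R(x+r\nu,\nu)\,dr . \tag{3}
$$
So $\nabla_xZ(x,\nu)=R(x,\nu)\nu$ on $\Omega\times S^{n-1}$, and this gradient is continuous and nonzero. It follows that $T$ is positive and locally Lipschitz on $\Omega$.

If $\nu$ is a minimizer at $x$, then $Z(\cdot,\nu)$ touches $T$ from above at $x$. This gives $Y(x)\subset D^+T(x)$, the inclusion $D^-T(x)\subset Y(x)$, and the upper bound for the directional derivative.

For the lower bound, let $t_k\downarrow0$ and let $\nu_k$ be a minimizer at $x+t_kv$. Along a subsequence, $\nu_k$ converges to a minimizer $\nu$ at $x$. Then
$$
T(x+t_kv)-T(x)\ge Z(x+t_kv,\nu_k)-Z(x,\nu_k)=t_k\big(R(x,\nu)\,\nu\cdot v+o(1)\big).
$$

Finally, any $p\in D^+T(x)$ satisfies $p\cdot v\ge T'(x;v)$ for all $v$. By separation, $p\in\operatorname{conv}Y(x)$. The reverse inclusion holds because $D^+T(x)$ is convex. ∎

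**Lemma 2.3 (comparison).** *Let $\mu$ be regular.*

*(a) Let $V$ be open with compact closure in $\Omega$. Let $u,v\in C(\overline V)$ be a subsolution and a supersolution in $V$, respectively. If $u\le v$ on $\partial V$, then $u\le v$ in $V$.*

*(b) If $u,v\in C_0(\Omega)$ are a subsolution and a supersolution in $\Omega$, respectively, then $u\le v$.*

*Proof.* (a) Suppose not. For some $\theta\in(0,1)$, all maximum points of $\theta u-v$ on $\overline V$ lie in $V$. Let $(x_k,y_k)$ maximize
$$
\theta u(x)-v(y)-\tfrac k2|x-y|^2
$$
on $\overline V\times\overline V$. Along a subsequence, $x_k$ and $y_k$ converge to a common maximum point $x_0\in V$ of $\theta u-v$.

For large $k$, the vector $p_k=k(x_k-y_k)$ lies in $D^-v(y_k)$, so it is nonzero. Also $p_k/\theta\in D^+u(x_k)$. Thus
$$
R(y_k,p_k)\le|p_k|\le\theta R(x_k,p_k).
$$
Pass to a subsequence with $p_k/|p_k|\to\nu$. Then $R(x_0,\nu)\le\theta R(x_0,\nu)$, a contradiction.

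(b) For $\eta>0$, apply (a) to $u$ and $v+\eta$ on $V=\{u>v+\eta\}$. It shows that this set is empty. ∎

## 3. A Busemann inequality without symmetry

A full section is the sum of two half-sections. Inequality (2) holds for each half, but in general the two inequalities do not add up to an inequality for full sections. They do if the two given sections are split in the same proportion. We arrange this by changing the weight in a way that does not affect the third section.

**Proof of Theorem C.**

*Step 1: positivity, continuity and (1).* The value $\Phi(x,\nu,\ell)$ depends on $\ell$ only through its projection $\ell'$ onto $\nu^\perp$. Let $x$ range over a compact subset of $\Omega$. Integrating over a small half-ball of $\nu^\perp$ on which $\ell\cdot y\ge0$ gives
$$
\Phi(x,\nu,\ell)\ge c_0(1+|\ell'|),
$$
with $c_0>0$ independent of $x$, $\nu$ and $\ell$. Meanwhile $\Phi(x,\nu,0)=R(x,\nu)$ is bounded. So the infimum over $\ell$ may be restricted to a fixed compact ball. By Lemma 2.1, the infimum is positive and continuous in $(x,\nu)$.

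Taking $\ell=0$ gives the inequality in (1). If $\int_{p^\perp}y\rho(x+y)\,dy=0$, then for every $\ell$,
$$
\Phi(x,p,\ell)\ge\int_{p^\perp}\rho(x+y)(1+\ell\cdot y)\,dy=R(x,p).
$$
This gives the equality statement.

Clearly $N_x(\lambda p)=|\lambda|N_x(p)$. It remains to prove the triangle inequality for linearly independent $p_1,p_2$.

*Step 2: concavity of the weighted densities.* Put
$$
f(y)=\rho(x+y),\qquad f_\ell(y)=f(y)(1+\ell\cdot y)_+ .
$$
Write $f=W^{-n-1}$ on $\Omega-x$. The set $\{f_\ell>0\}$ is an open convex neighborhood of $0$. On it,
$$
f_\ell(y)^{-1/n}=\Psi\big(W(y),\,1+\ell\cdot y\big),\qquad \Psi(a,b)=b\,(a/b)^{1+1/n}.
$$
The function $\Psi$ is convex on $(0,\infty)^2$, being the perspective of a convex function, and it is increasing in $a$. Hence $f_\ell^{-1/n}$ is convex. Moreover, $f_\ell(y)\le C_\ell(1+|y|)^{-n}$ by Lemma 2.1(a). So (2) applies to every $f_\ell$.

*Step 3: normalization.* Put $S_g(p)=|p|^{-1}\int_{p^\perp}g$, so that
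$$
N_x(p)=\sup_\ell S_{f_\ell}(p)^{-1}.
$$
For an invertible linear map $L$, we have
$$
S_g(p)=|\det L|\,S_{g\circ L}(L^{\mathsf T}p),\qquad f_\ell\circ L=(f\circ L)_{L^{\mathsf T}\ell}.
$$
Replacing $f$ by $|\det L|\,f\circ L$, we may therefore assume
$$
p_1=e_1,\qquad p_2=-e_2,\qquad p:=p_1+p_2=e_1-e_2 .
$$
With $E=\operatorname{span}(e_3,\dots,e_n)$, we then have
$$
\begin{aligned}
S_g(p_1)&=A_g(e_2)+A_g(-e_2),\\
S_g(p_2)&=A_g(e_1)+A_g(-e_1),\\
S_g(p)&=A_g(e_1+e_2)+A_g(-e_1-e_2).
\end{aligned}
$$

*Step 4: balancing.* Fix $\ell$, and put $g_c=f_{\ell+cp}$ for $c\in\mathbb R$. On $p^\perp$ we have $g_c=f_\ell$, so $S_{g_c}(p)=S_{f_\ell}(p)$ for every $c$.

The four numbers $A_{g_c}(\pm e_1)$ and $A_{g_c}(\pm e_2)$ are positive and continuous in $c$. The weight in $A_{g_c}(v)$ is
$$
\big(1+\ell\cdot(rv+z)+cr\,p\cdot v\big)_+ .
$$
Here $p\cdot v=1$ for $v\in\{e_1,-e_2\}$, and $p\cdot v=-1$ for $v\in\{-e_1,e_2\}$.

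Let $c\to+\infty$. By monotone convergence, $A_{g_c}(e_1)$ and $A_{g_c}(-e_2)$ tend to $\infty$. By dominated convergence, $A_{g_c}(-e_1)$ and $A_{g_c}(e_2)$ tend to $0$. As $c\to-\infty$, the roles are reversed. By the intermediate value theorem, some $g=g_c$ satisfies
$$
\frac{A_g(e_1)}{A_g(-e_1)}=\frac{A_g(e_2)}{A_g(-e_2)} .
$$
Write $S_i=S_g(p_i)$. Then there is $\theta\in(0,1)$ such that
$$
A_g(e_2)=\theta S_1,\quad A_g(e_1)=\theta S_2,\quad A_g(-e_2)=(1-\theta)S_1,\quad A_g(-e_1)=(1-\theta)S_2 .
$$
Applying (2) twice gives
$$
A_g(e_1+e_2)\ge\frac{\theta}{S_1^{-1}+S_2^{-1}},\qquad
A_g(-e_1-e_2)\ge\frac{1-\theta}{S_1^{-1}+S_2^{-1}} .
$$
Adding these and taking reciprocals, we obtain
$$
S_{f_\ell}(p)^{-1}=S_g(p)^{-1}\le S_1^{-1}+S_2^{-1}\le N_x(p_1)+N_x(p_2).
$$
Taking the supremum over $\ell$ finishes the proof. ∎

## 4. The depth solves the equation

**Proof of Theorem A.** By Lemma 2.1, $\mu$ is tame and regular. By Lemma 2.2, $T$ is a supersolution and lies in $C_0(\Omega)$.

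Let $x\in\Omega$. Lemma 2.1(c) and the equality case of (1) give
$$
N_x(q)=1\qquad\text{for all }q\in Y(x). \tag{4}
$$
Let $p$ be a nonzero element of $D^+T(x)=\operatorname{conv}Y(x)$. Since $N_x$ is convex, (1) and (4) give
$$
\frac{|p|}{R(x,p)}\le N_x(p)\le1 .
$$
Hence $T$ is a subsolution. Uniqueness follows from Lemma 2.3(b). ∎

**Proof of Theorem D.** By Lemma 2.2 and (4), $|T'(y;v)|\le F_y(v)$ for all $y\in\Omega$ and all $v$. Since $T$ is locally Lipschitz, integration along paths gives
$$
|T(x)-T(y)|\le d(x,y). \tag{5}
$$
In particular, $d(x,\{T=\delta\})\ge T(x)-\delta$.

For the reverse inequality, fix $\theta\in(0,1)$. The function $F_y(v)$ is continuous in $(y,v)$, so $d(x,\cdot)$ is continuous. Let $y$ minimize $T+\theta\,d(x,\cdot)$ on the compact set $\{T\ge\delta\}$.

Suppose $T(y)>\delta$, and choose $q\in Y(y)$. Since $N_y$ is a norm and $N_y(q)=1$, there is $v$ with $F_y(v)=1$ and $q\cdot v=-1$. As $t\downarrow0$,
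$$
T(y+tv)\le T(y)-t+o(t),\qquad d(x,y+tv)\le d(x,y)+t+o(t).
$$
This contradicts the minimality of $y$. Hence $T(y)=\delta$.

Comparing $y$ with $x$ gives $\delta+\theta\,d(x,y)\le T(x)$. Letting $\theta\uparrow1$ proves the first formula.

A compact set $Q\subset\Omega$ is disjoint from $\{T=\delta\}$ for small $\delta>0$. Thus $d(x,\Omega\setminus Q)\le T(x)$. For $Q=\{T\ge\delta\}$, (5) gives $d(x,\Omega\setminus Q)\ge T(x)-\delta$. This proves the second formula. ∎

Theorem A is stable under contamination, with a bound independent of the dimension.

**Corollary 4.1.** *Let $\mu$ be regular, with density $(1-\varepsilon)\rho_0+\varepsilon\rho_1$. Here $0\le\varepsilon<1$, $\rho_0$ is the density of a $(-1)$-concave probability measure, and $\rho_1$ is any probability density. If $u\in C_0(\Omega)$ is a viscosity solution of (E) for $\mu$, then*
$$
T-\varepsilon\le u\le T .
$$

*Proof.* The zero function is a subsolution and $T$ is a supersolution. Lemma 2.3(b) gives $0\le u\le T$.

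Let $T_0$, $R_0$ and $\Omega_0\subset\Omega$ be associated with $\rho_0$. Since $R\ge(1-\varepsilon)R_0$, Theorem A shows that $(1-\varepsilon)T_0$ is a subsolution in $\Omega_0$ of the equation for $\mu$.

For $\eta>0$, the set $\{(1-\varepsilon)T_0>u+\eta\}$ has compact closure in $\Omega_0$. By Lemma 2.3(a) it is empty, so $u\ge(1-\varepsilon)T_0$. Finally, $T\le(1-\varepsilon)T_0+\varepsilon$ by the definition of depth. ∎

## 5. A criterion for exactness

For $0<\delta\le\max T$, put
$$
D_\delta=\{T\ge\delta\},\qquad m(\delta,\nu)=\min_{x\in D_\delta}Z(x,\nu).
$$
Thus $m(\delta,\nu)$ is the mass cut off by the supporting hyperplane of $D_\delta$ with inner normal $\nu$.

**Proposition 5.1.** *A regular measure is exact if and only if*
$$
m(\delta',\nu)-m(\delta,\nu)\ge\delta'-\delta\qquad\text{for all }\nu\in S^{n-1}\text{ and }0<\delta<\delta'\le\max T. \tag{6}
$$

In words, the slab between corresponding parallel supporting hyperplanes of $D_\delta$ and $D_{\delta'}$ has mass at least $\delta'-\delta$. By Theorem A, this holds for every $(-1)$-concave measure.

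*Proof.* Suppose $\mu$ is exact. By (3), the function $v=Z(\cdot,\nu)-m(\delta,\nu)+\delta$ is a $C^1$ solution of (E) with nonzero gradient. On the boundary of $V=\{T>\delta\}$, we have $T=\delta\le v$. Lemma 2.3(a) gives $T\le v$ in $V$. Hence $v\ge\delta'$ on $D_{\delta'}$, which is (6).

Conversely, assume (6). Let $x\in\Omega$, let $p\in D^+T(x)$ be nonzero, and put $\nu=p/|p|$. By Lemma 2.2, $p$ is a finite convex combination of vectors $p_i=R(x,\nu_i)\nu_i$ with $Z(x,\nu_i)=T(x)$.

For small $t>0$, let $y_t$ minimize $Z(\cdot,\nu)$ on $D_{T(x)-t}$. By (6),
$$
Z(y_t,\nu)\le m(T(x),\nu)-t\le Z(x,\nu)-t .
$$
On the other hand,
$$
Z(y_t,\nu_i)\ge T(y_t)\ge Z(x,\nu_i)-t .
$$
The integral in (3) is a nondecreasing function of its upper limit, with derivative $R(x,\nu)>0$ at $0$. The same holds for each $\nu_i$. So, for fixed $\theta\in(0,1)$ and all small $t$,
$$
\nu\cdot(y_t-x)\le-\frac{\theta t}{R(x,\nu)},\qquad p_i\cdot(y_t-x)\ge-\frac t\theta\quad\text{for all }i .
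$$
Taking the convex combination gives
$$
-\frac t\theta\le p\cdot(y_t-x)\le-\frac{\theta t\,|p|}{R(x,\nu)} .
$$
Thus $\theta^2|p|\le R(x,p)$. Letting $\theta\uparrow1$ shows that $T$ is a subsolution. It is a supersolution by Lemma 2.2. ∎

**Corollary 5.2.** *Among tame measures, exactness is preserved by invertible affine maps and by $L^1$ limits of densities.*

*Proof.* Condition (6) is affine invariant.

Let $\rho_k\to\rho$ in $L^1$, with each $\mu_k$ exact. Use the index $k$ for the objects associated with $\mu_k$, and put $\eta_k=\|\rho_k-\rho\|_1$. Then $|Z_k-Z|\le\eta_k$ and $|T_k-T|\le\eta_k$. Therefore $D_{\delta'}\subset D^k_{\delta'-\eta_k}$ and $D^k_{\delta+\eta_k}\subset D_\delta$. For large $k$,
$$
m(\delta',\nu)-m(\delta,\nu)\ge m_k(\delta'-\eta_k,\nu)-m_k(\delta+\eta_k,\nu)-2\eta_k\ge\delta'-\delta-4\eta_k .
$$
Let $k\to\infty$. ∎

**Example 5.3.** A single measure can be exact without being $(-1)$-concave. Take the product of $n$ standard Cauchy laws, each with distribution function $G$. Its density decays like $|y|^{-2}$ along the axes, so it is not $(-1)$-concave by Lemma 2.1(a).

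The convolution formula for Cauchy densities shows that this measure is regular and that $Z(x,\nu)=G(x\cdot\nu/\|\nu\|_1)$. Hence $T(x)=G(-\|x\|_\infty)$ and $m(\delta,\nu)=\delta$. By Proposition 5.1 the measure is exact. This confirms the agreement observed numerically in [MM, Section 5].

## 6. The converse

We first show that a density with a strict valley, however shallow, is not exact on a suitable cylinder. Let $B$ be the closed unit ball of $\mathbb R^{n-1}$.

**Lemma 6.1.** *Let $h$ be continuous on $[-b,b]$, with $h(0)=1$ and $1<h(r)\le2$ for $r\ne0$. There is a closed interval $J\subset[-b,b]$, with $0$ in its interior, that has the following property. For the probability measure with density proportional to $(z,r)\mapsto h(r)$ on $\operatorname{int}(B\times J)$, the set $D^+T(0)$ contains a vector $p$ parallel to $e_n$ with $|p|>R(0,e_n)$.*

*Proof.* Let $\mathbb E$ denote the average over $z\in B$. Put
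$$
\kappa=\mathbb E\,(z_1)_+\in(0,1),\qquad a=\kappa b/3,\qquad G(r)=\int_0^r h .
$$
Replacing $h(r)$ by $h(-r)$ changes the sign of $\mathbb E\,G(az_1)$, and the conclusion is invariant under this reflection. So we may assume $\mathbb E\,G(az_1)\le0$.

Take $J=[-a,b]$. Multiplying the measure by a constant multiplies $T$ and $R$ by that constant. We may therefore compute with the density $h(r)/|B|$. For $\xi\in\mathbb R^{n-1}$, let
$$
H_\xi=\{(z,r):r\le\xi\cdot z\}.
$$

*Step 1: some $H_\xi$ with $0<|\xi|<b$ is a minimizing halfspace at $0$.* The mass of $H_0$ is at most $2a$.

Every closed halfspace with $0$ on its boundary has the form $\{\alpha r\le\xi\cdot z\}$. Suppose $\alpha b\le|\xi|$. Then the halfspace contains the wedge $\{0\le r\le b\,e\cdot z\}$, where $e$ is a unit vector with $\xi=|\xi|e$. This wedge has mass at least $\kappa b=3a$. Hence every minimizer is of the form $H_\xi$ with $|\xi|<b$.

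The mass of $H_{ae_1}$ minus the mass of $H_0$ equals $\mathbb E\,G(az_1)\le0$. So if $H_0$ is a minimizer, then $H_{ae_1}$ is one too. This proves the claim.

*Step 2: a vertical supergradient.* Fix such a $\xi$. By the symmetry $z\mapsto-z$, the halfspace $H_{-\xi}$ is also a minimizer. Put
$$
X=\xi\cdot z,\qquad \hat h=h\,\mathbf 1_{(-a,b)},\qquad \lambda=\mathbb E\,\hat h(X).
$$
The outer unit normal of $H_{\pm\xi}$ is $(\mp\xi,1)/\sqrt{1+|\xi|^2}$. The corresponding section integral is $\lambda\sqrt{1+|\xi|^2}$. Thus both vectors $\lambda(\mp\xi,1)$ lie in $Y(0)$. By Lemma 2.2, $\lambda e_n\in D^+T(0)$.

*Step 3: $\lambda>R(0,e_n)=1$.* The last coordinate of the barycenter condition in Lemma 2.1(c) reads $\mathbb E[X\hat h(X)]=0$. Also $\mathbb EX=0$. Therefore
$$
\lambda-1=\mathbb E\Big[\big(\hat h(X)-1\big)\Big(1+\frac Xa\Big)\Big].
$$
We have $|X|<b$, and $X\notin\{0,-a\}$ almost surely. When $X>-a$ and $X\ne0$, both factors are positive. When $X<-a$, both are negative. Hence $\lambda>1$. ∎

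**Proof of Theorem B(a).** All the measures $\mu_K$ are tame. If $\rho^{-1/(n+1)}$ is convex, they are exact by Theorem A.

Suppose instead that $W=\rho^{-1/(n+1)}$ is not convex. We construct $K$ in three steps.

*Step 1: choice of coordinates.* There is a segment in $U$ on which the restriction $w(t)$ of $W$ somewhere exceeds its chord $l(t)$. For small $\varepsilon>0$, the function $w(t)-l(t)+\varepsilon t^2$ has an interior maximum on this segment. At that point, a strictly concave parabola touches $w$ from above.

Choose affine coordinates $(z,t)\in\mathbb R^{n-1}\times\mathbb R$ in which this point is the origin and the segment lies on the $t$-axis. Multiply $\rho$ by a constant so that $\rho(0)=1$. Then, for some $c\in\mathbb R$, we have $w(t)<1+ct$ for all small $t\ne0$. Equivalently,
$$
\rho(0,t)\,(1+ct)^{n+1}>1\qquad\text{for all small }t\ne0 . \tag{7}
$$

*Step 2: a projective map.* Let
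$$
P(z,r)=\frac{(z,r)}{1-cr}.
$$
This is a diffeomorphism from $\{1-cr>0\}$ onto $\{1+ct>0\}$. Its Jacobian determinant is $(1-cr)^{-n-1}=(1+ct)^{n+1}$, where $t=r/(1-cr)$. By (7), the function
$$
h(r)=\rho\Big(0,\frac r{1-cr}\Big)\,(1-cr)^{-n-1}
$$
satisfies the hypotheses of Lemma 6.1 for small $b$.

Let $\sigma$ be the measure on $B\times J$ given by that lemma, and let $\sigma'$ be its image under $P$. Then $\sigma'$ has density proportional to $(z,t)\mapsto\rho(0,t)$ on the interior of the convex body
$$
K_0=P(B\times J)=\{(z,t):t\in J',\ |z|\le1+ct\}.
$$
Here $J'$ is the image of $J$ under $r\mapsto r/(1-cr)$.

The depth of a measure at $x$ is the infimum of the masses of the sets $\{\varphi\ge0\}$, over affine functions $\varphi$ with $\varphi(x)\ge0$. The map $\varphi\mapsto(1-cr)\,\varphi\circ P$ is a bijection of the space of affine functions, and $1-cr>0$ on the cylinder. Hence
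$$
T_{\sigma'}\circ P=T_\sigma\qquad\text{on }B\times J .
$$
Since $P(0)=0$ and $DP(0)=I$, it follows that $D^+T_{\sigma'}(0)=D^+T_\sigma(0)$.

The densities of $\sigma$ and $\sigma'$ coincide on $e_n^\perp$, so the two measures have the same value of $R(0,e_n)$. By Lemma 6.1, $\sigma'$ is not exact.

*Step 3: thinning.* For small $\eta>0$, the convex body
$$
K_\eta=\{(\eta z,t):(z,t)\in K_0\}
$$
lies in $U$. The measure $\mu_{K_\eta}$ is an affine image of the probability measure with density proportional to $\rho(\eta z,t)$ on $\operatorname{int}K_0$. As $\eta\to0$, these densities converge in $L^1$ to the density of $\sigma'$. By Corollary 5.2, $\mu_{K_\eta}$ is not exact once $\eta$ is small enough. ∎

**Proof of Theorem B(b).** Put $\beta=n-1/s$, so that $n<\beta<n+1$. Let $\rho(x)=(1+|x|)^{-\beta}$. The function $\rho^{-1/(n+1)}$ is strictly concave along rays from the origin. By part (a), $\mu_K$ is not exact for some convex body $K$.

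Define
$$
\rho_k(x)=\min\{\rho(x),\ k\operatorname{dist}(x,\mathbb R^n\setminus K)\}.
$$
These functions are Lipschitz on $\mathbb R^n$, are positive exactly on $\operatorname{int}K$, and converge to $\rho\mathbf 1_K$ in $L^1$.

The distance function above is concave on $K$. So on $\operatorname{int}K$, the function $\rho_k^{-1/\beta}$ is a maximum of two convex functions, and is convex. After normalization, $\rho_k$ is therefore the density of a tame $s$-concave measure. By Corollary 5.2, this measure is not exact for large $k$. ∎

## References

Statement numbers for [MM] and [CFPP] refer to the arXiv versions.

[Ba] K. Ball, *Logarithmically concave functions and sections of convex sets in $\mathbb R^n$*, Studia Math. 88 (1988), 69–84.

[Bob] S. G. Bobkov, *Convex bodies and norms associated to convex measures*, Probab. Theory Related Fields 147 (2010), 303–332.

[Bor] C. Borell, *Convex set functions in $d$-space*, Period. Math. Hungar. 6 (1975), 111–136.

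[Bu] H. Busemann, *A theorem on convex bodies of the Brunn–Minkowski type*, Proc. Nat. Acad. Sci. USA 35 (1949), 27–31.

[CFPP] D. Cordero-Erausquin, M. Fradelizi, G. Paouris and P. Pivovarov, *Volume of the polar of random sets and shadow systems*, Math. Ann. 362 (2015), 1305–1325; arXiv:1311.3690.

[CL] J. Calder and W. Lee, *Monotone discretizations of levelset convex geometric PDEs*, arXiv:2310.08450.

[MM] M. Molina-Fructuoso and R. Murray, *Tukey depths and Hamilton–Jacobi differential equations*, SIAM J. Math. Data Sci. 4 (2022), 604–633; arXiv:2104.01648.

[MR1] M. Meyer and S. Reisner, *A geometric property of the boundary of symmetric convex bodies and convexity of flotation surfaces*, Geom. Dedicata 37 (1991), 327–337.

[MR2] M. Meyer and S. Reisner, *The convex intersection body of a convex body*, Glasgow Math. J. 53 (2011), 523–534.

[NSW] S. Nagy, C. Schütt and E. M. Werner, *Halfspace depth and floating body*, Stat. Surv. 13 (2019), 52–118.
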